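\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Aut}{\mathsf{Aut}}
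\newcommand{\St}{\mathsf{St}}
\newcommand{\Sch}{\mathsf{2}\overline{\mathsf{Perv}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\two}{(\infty,2)}

\title[Radon transform and contact invariance]{Radon Transform and Contact Invariance for Microlocal Perverse Schobers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okitani attached an $\two$-category of localized perverse schobers to a non-characteristic hypersurface, conjectured that it is invariant under Radon transform, and verified this on objects for the curves $y^m=x^n$. We prove the conjecture in every dimension, as an equivalence of $\two$-categories, both for germs and for analytic hypersurfaces in affine space. In the global case we prove invariance under every holomorphic automorphism of the jet space which preserves the contact form up to a constant. Along the way, we construct a pushforward of periodic semiorthogonal decompositions by matching cycles, and prove a separation theorem for them.
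\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Kapranov and Schechtman \cite{KS} proposed perverse schobers as categorical analogues of perverse sheaves. Okitani \cite{O} has begun their microlocal theory, taking as a model the description of microlocal perverse sheaves by Gelfand--MacPherson--Vilonen \cite{GMV}. His definition depends on a projection, and there is no ambient theory of sheaves from which it could inherit invariance under contact transformations. The purpose of this paper is to prove such invariance.

\subsection{Localized perverse schobers}
Let $J=\C^d_x\times\C_y\times\C^d_\xi$, with contact form $\alpha=dy-\xi\cdot dx$. By a \emph{front} over a convex open set $B\subseteq\C^d$ we mean a reduced analytic hypersurface $H\subset B\times\C_y$, finite over $B$, whose branches $y_1(x),\dots,y_m(x)$ have differentials that are locally bounded on $B$. This is a non-characteristic family of discs in the sense of \cite[Definition 8.1]{O}. The closure of the set of points $(x,y_i,dy_i)$ is a Legendrian $\Lambda_H\subset J$, finite over $B$.

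An object of Okitani's $\two$-category $\Sch(B\times\C,H)$ consists of a stable category $\Phi$, an $m$-term semiorthogonal decomposition (SOD) $\fS$ fixed by the braid monodromy of $H$, and an autoequivalence which acts on $\fS$ as the inverse full twist. Omitting the autoequivalence gives an $\two$-category $\sP(H)$ of \emph{periodic decompositions}. The details are recalled in \S\ref{sec:prelim}.

\subsection{The aim of this paper}
Two fronts $H\subset\C^{d+1}_{x,y}$ and $\check H\subset\C^{d+1}_{a,b}$ are \emph{dual} if their Legendrians correspond under
\begin{equation}\label{eq:radon}
(x,y,\xi)\mapsto(\xi,\ \xi\cdot x-y,\ x),
\end{equation}
so that $\check H$ parametrizes the tangent hyperplanes $y=a\cdot x-b$ of $H$. Okitani conjectures that dual fronts have equivalent $\two$-categories. He states this for germs of plane curves \cite[Conjecture 1.8]{O}, and globally in all dimensions \cite[Conjecture 9.3]{O}. For $y^m=x^n$ he constructs a bijection on equivalence classes of objects \cite[Theorem 1.9]{O}. We prove both conjectures, and extend the global one to an infinite-dimensional group of contact transformations.

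\subsection{Main constructions and results}
\begin{thm}\label{thm:main}
Let $H,H^*$ be fronts over $\C^d$. Let $g$ be a holomorphic automorphism of $J$ with $g^*\alpha=c\alpha$ for a constant $c\in\C^\times$, such that $g(\Lambda_H)=\Lambda_{H^*}$. Then there are equivalences of $\two$-categories
\[\Sch(\C^{d+1},H)\simeq\Sch(\C^{d+1},H^*),\qquad \sP(H)\simeq\sP(H^*).\]
\end{thm}

Every holomorphic symplectic automorphism of $\C^{2d}$ lifts to such a $g$. The fronts may have arbitrary singularities, and neither they nor $g$ need be algebraic. The map \eqref{eq:radon} has $c=-1$, so we obtain \cite[Conjecture 9.3]{O}.

\begin{cor}
If $H$ and $\check H$ are dual fronts over $\C^d$, then $\Sch(\C^{d+1},H)\simeq\Sch(\C^{d+1},\check H)$.
\end{cor}

The same construction applies to germs.

\begin{thm}\label{thm:germ}
Let $\Lambda$ be a germ at $0\in J$ of a Legendrian analytic set which meets each of $\{x=0\}$ and $\{\xi=0\}$ only at $0$. Let $H,\check H$ be the resulting dual germs of fronts. For all sufficiently small polydiscs $B,\check B$ about the origin,
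\[\Sch(B\times\C,H)\simeq\Sch(\check B\times\C,\check H),\qquad\sP(H|_B)\simeq\sP(\check H|_{\check B}).\]
\end{thm}

For $d=1$ this covers every curve $y^m+(\text{higher order terms})=0$ which does not contain the line $y=0$, that is, whose branches all have dual curves. This is \cite[Conjecture 1.8]{O}. The statements about $\sP$ generalize \cite[Theorem 1.4]{O}.

\begin{eg}
The global $\two$-categories are not glued from local ones along the Legendrian. For both $\{y=0\}\cup\{y=e^x\}$ and $\{y=0\}\cup\{y=x\}$ the Legendrian consists of two disjoint copies of $\C$. The first front imposes no condition on the SOD, while the second forces its components to be orthogonal. The first behaviour also occurs for dual pairs: the front with branches $x_1x_2$ and $x_1x_2+e^{x_1}$ is dual to the front with branches $a_1a_2$ and $a_1a_2-e^{a_2}$.
\end{eg}

Our equivalences have a simple form. We tensor several times with the representations of a type $A$ quiver, mutate, and keep a consecutive set of components. Geometrically, we perform a Legendre transform in one variable $u$ at a time, after adding a term $\lambda(u/r)^n$ which is negligible well inside the disc $|u|\le r$ and dominant on its boundary. Matching cycles show that this preserves periodicity. The added terms create many unwanted sheets, but these have large covectors, and a separation theorem lets us discard them. To identify the composite of two transforms, we deform the front to a union of parallel hyperplanes.

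\begin{rmk}
As in \cite{O}, the equivalences involve choices. We do not prove that they are canonical, or compare them with Okitani's bijection for $y^m=x^n$. Transformations which rescale $\alpha$ by a non-constant function are not treated.
\end{rmk}

\subsection{Relation to other work}
We use the theory of schobers on a single disc from \cite[\S\S4--5]{O}, which builds on \cite{KSS,Bar,HLS}. Periodic SODs were studied in \cite{DKS}, and related to Legendrian links by Kuwagaki \cite{Ku}. The linear counterpart of the case $y^m=x^n$ is the description of the Fourier transform of Stokes data by Gale duality, due to Dou\c{c}ot--Hohl \cite{DH} and based on work of Mochizuki \cite{Mo}.

Induction on dimension by matching cycles is an idea of Donaldson and Seidel \cite{Se1}, \cite[\S18]{Se2}. Lemma~\ref{lem:matching} is a version with coefficients of Seidel's algebraic matching cycles. Lemma~\ref{lem:model} is analogous to the Thom--Sebastiani computation of Futaki--Ueda \cite{FU}, and Lemma~\ref{lem:realization} is a graded relative of Segal's construction \cite{Seg}. Theorem~\ref{thm:separation} plays the role of Tamarkin's separation theorem for sheaves \cite{Ta}. For general $g$ we also use an approximation theorem of Forstneri\v{c} \cite{Fo}, which is not needed for the Radon transform.

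\subsection{Conventions}
As in \cite{O}, categories are stable, presentable and linear over a fixed commutative ring spectrum, and functors, including adjoints, preserve colimits. They form an $\two$-category $\St$. We write $F^R,F^L$ for adjoints. Two subcategories are \emph{orthogonal} if $\Hom$ vanishes between them in both directions. On $\C^d$ we use the maximum norm. The closed polydisc of radius $r$ is $\B(r)$, or $\D_r$ in dimension one. A front over a convex set which is not open means a front over some convex neighbourhood of it.

\subsection{Organization of paper}
In \S\ref{sec:prelim} we reduce the theorems to statements about periodic decompositions. In \S\ref{sec:split} we explain how to discard components of a front. In \S\ref{sec:chains} we attach subcategories to paths in the complement of a front, and develop the algebra of matching cycles. In \S\ref{sec:transform} we construct the transform in one variable. In \S\ref{sec:contact} we prove Theorems~\ref{thm:main} and~\ref{thm:germ}.

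\section{Preliminaries}\label{sec:prelim}
We recall the definitions, and introduce a class of \emph{elementary} functors on SODs. An equivalence $\sP(H)\simeq\sP(H^*)$ given by such a functor will induce an equivalence of localized schobers.

\subsection{Semiorthogonal decompositions}
An SOD $\fS=(\Phi_1,\dots,\Phi_m)$ of $\Phi$ has right-admissible components $I_i:\Phi_i\to\Phi$, with $\Hom(\Phi_j,\Phi_i)=0$ for $i<j$. A \emph{block} is the subcategory generated by consecutive components, with its induced SOD. The braid $\sigma_i^{-1}\in\Br_m$ replaces $(\Phi_i,\Phi_{i+1})$ by $(L\Phi_{i+1},\Phi_i)$, where $L=\Cone(I_iI_i^R\to\id)$. The equivalences induced by $L$, and their inverses, are the \emph{mutation functors} through $\Phi_i$. They fix objects orthogonal to $\Phi_i$. An SOD is $\infty$-admissible if all its iterated mutations exist. We write $\delta^2$ for the full twist.

An autoequivalence $T$ is \emph{conjugate-compatible} with $\fS$ if $I_i^RTI_j$ vanishes for $i<j$ and is invertible for $i=j$. Such triples $(\Phi,\fS,T)$ form the $\two$-category $\Aut(m)$.

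\begin{thm}[{\cite[Theorems 4.5, 4.19, Proposition 4.16, Corollary 4.20]{O}}]\label{thm:aut}
An autoequivalence $T$ is conjugate-compatible with $\fS$ if and only if $\fS$ is $\infty$-admissible and $T\fS=\delta^{-2}\fS$. In that case $I^RTI$ is a conjugate-compatible autoequivalence for the inclusion $I$ of any block. Mutation defines an action of $\Br_m$ on $\Aut(m)$ over $\Aut(1)$.
\end{thm}

Let $\sD(m)$ be the $\two$-category of categories with an $\infty$-admissible $m$-term SOD. Its 1-morphisms are the functors which respect every iterated mutation of the SOD, and its 2-morphisms are all natural transformations. By Theorem~\ref{thm:aut}, $\Aut(m)$ is the equalizer of $\id,\delta^{-2}:\sD(m)\to\sD(m)$. There is also a functor $\sD(m)\to\Aut(m)$, given by
\begin{equation}\label{eq:hat}
\hat\Phi=\prod_{\nu\in\Z}\Phi,\qquad\hat\fS=\prod_{\nu\in\Z}\delta^{-2\nu}\fS,\qquad(\hat T\phi)_\nu=\phi_{\nu+1}.
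\end{equation}

For $n\ge2$ put $\Sigma_n\Phi=\Fun(\{1<\dots<n-1\},\Phi)$. Let $N_j:\Phi\to\Sigma_n\Phi$ be the inclusion of the diagrams concentrated at $j$. The subcategories $N_j\Phi_i$, ordered lexicographically in $(j,i)$, form an SOD $\Sigma_n\fS$.

\begin{lem}\label{lem:elementary}
Mutation by a braid, passage to a block, and $\Sigma_n$ are functors between the $\two$-categories $\sD(-)$, and each commutes with $\delta^{-2}$ up to natural equivalence.
\end{lem}

We call any composite of these functors \emph{elementary}.

\begin{proof}
The full twist is central, which settles braids. For blocks, apply Theorem~\ref{thm:aut} to \eqref{eq:hat} and look at the factor $\nu=0$.

For $\psi\in\Sigma_n\Phi$ put $\psi_0=\psi_n=0$, so that $N_j^R\psi=\fib(\psi_j\to\psi_{j+1})$. The rotation $(\theta\psi)_j=\fib(\psi_{j-1}\to\psi_{n-1})$ is an autoequivalence, and $N_j^R\theta\psi=\fib(\psi_{j-1}\to\psi_j)$. Thus $N_j^R\theta N_{j'}$ is $0$ for $j<j'$ and $[-1]$ for $j=j'$. It follows that $\theta\hat T$ is conjugate-compatible with $\Sigma_n\hat\fS$. By Theorem~\ref{thm:aut}, $\Sigma_n\fS$ is $\infty$-admissible, 1-morphisms respect its mutations, and $\theta(\Sigma_n\delta^{-2}\fS)=\delta^{-2}\Sigma_n\fS$.
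\end{proof}

\begin{rmk}[Naturality]\label{rmk:natural}
All categories below are built from $\Phi$ by forming diagram categories, gluing, and passing to admissible subcategories. All functors are built from the structure functors, their adjoints, and cones. The 1-morphisms of $\sD(m)$ commute with both adjoints of the inclusion of any block of any mutation, and hence with these operations. So each construction can be carried out in the $\two$-category of functors $\mathsf C\to\St$, for any $\mathsf C\to\sD(m)$. This is what \emph{natural} will mean. Since an SOD is a list of full subcategories, a natural equivalence of underlying categories is an equivalence of functors to $\sD(m')$ as soon as it matches components objectwise. We only compose finitely many such equivalences, and never need coherences between them.
\end{rmk}

\subsection{Configurations and cuts}
Let $Z$ be a set of $m$ points in a disc with a base point on its boundary, or in $\C$ with base point $+\infty$. We draw the base point on the right and number the cuts $\gamma_1,\dots,\gamma_m$ of a system from top to bottom. Let $\mu_\gamma$ be the counterclockwise meridian determined by a path $\gamma$ to a point of $Z$. Paths are composed from left to right.

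A \emph{decomposition on $Z$} assigns to each system of cuts an SOD of a fixed category, so that the Hurwitz move $(\gamma_i,\gamma_{i+1})\mapsto(\mu_{\gamma_i}\gamma_{i+1},\gamma_i)$ acts by $\sigma_i^{-1}$. A choice of cuts identifies decompositions on $Z$ with objects of $\sD(m)$. We \emph{transport} a decomposition along a path of configurations by dragging the cuts. The opposite orientation convention amounts to replacing all fronts by their complex conjugates, which does not affect our theorems.

\subsection{Fronts}
Let $H$ be a front over $B$, and $B^\sm$ the complement of its discriminant. A \emph{periodic decomposition} $\cF$ on $H$ is a family of decompositions $\cF_x$ of one category on the fibres $H_x$, $x\in B^\sm$, which is invariant under transport. It is determined by one value, so periodic decompositions form a full sub-$\two$-category $\sP(H)\subseteq\sD(m)$. Periodicity can be checked off any proper analytic subset of $B^\sm$, since the map on fundamental groups is surjective.

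By \cite[Proposition 8.13]{O}, in its localized version, $\Sch(B\times\C,H)$ is the full sub-$\two$-category of $\Aut(m)$ on the objects whose SOD lies in $\sP(H)$. It is therefore the equalizer of $\id$ and $\delta^{-2}$ on $\sP(H)$, and Lemma~\ref{lem:elementary} gives the following.

\begin{prop}\label{prop:reduction}
An elementary functor which restricts to an equivalence $\sP(H)\simeq\sP(H^*)$ induces an equivalence between the $\two$-categories of localized schobers on $H$ and on $H^*$.
\end{prop}

We use three standard facts about fronts. First, a closed Legendrian analytic set which is finite over $B$ is the Legendrian of its image in $B\times\C$; indeed its local sections have the form $(y_i,dy_i)$. Second, we can add a holomorphic function to all branches, multiply them by a function with positive real part, or pull back along a map whose image meets $B^\sm$. These operations act on fronts and on periodic decompositions. Third, near any $x^*\in B$ each branch satisfies
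\begin{equation}\label{eq:cone}
y_i(x)=y^*+\xi^*\cdot(x-x^*)+o(|x-x^*|)
\end{equation}
for one of the finitely many points $(x^*,y^*,\xi^*)\in\Lambda_H$. This follows by integrating $dy_i$ along the segment from $x^*$ to $x$.

\section{Splitting off components}\label{sec:split}
Let $\cG$ be a decomposition on $Z$. Let $\Theta$ be a subdisc, joined to the base point by an arc which we call its \emph{stem}. Suppose that $Z$ misses the stem and $\partial\Theta$. Cuts which follow the stem and then stay in $\Theta$ determine a block, independent of the cuts to the other points. This defines a decomposition $\cG|_\Theta$ on $Z\cap\Theta$. For a round disc in $\C$ we use a horizontal stem. When necessary we perturb the stem and shrink $\Theta$ slightly.

\begin{defn}
A subset $Z'\subseteq Z\cap\Theta$ \emph{splits off in $\Theta$} if the components of $\cG|_\Theta$ at $Z'$ are orthogonal to its other components. In this case the components at $Z'$ form a decomposition $\cG[Z']$ on $Z'$.

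A union $H'\subset B\times\Theta$ of irreducible components of $H$ splits off from $\cF$ in $\Theta$ if $H'_x$ does so for every $x\in B^\sm$. If $\Theta=\{|y|<\rho\}$ we say that $H'$ \emph{splits off at radius $\rho$}.
\end{defn}

Mutation merely transposes orthogonal components. So splitting is independent of the cuts and the stem, passes to subdiscs, and is unchanged by motions in which no point crosses $\partial\Theta$. In particular, for a front it can be checked at a dense set of $x$. The operation $\cG\mapsto\cG[Z']$ is given by an elementary functor. In this section we prove two results.

\begin{prop}\label{prop:summand}
If $H'$ splits off from $\cF$ in a round disc, there is a periodic decomposition $\cF[H']$ on $H'$ whose value at each $x\in B^\sm$ is naturally equivalent to $\cF_x[H'_x]$.
\end{prop}

\begin{thm}[Separation]\label{thm:separation}
Let $H=H'\cup H''$ be a front over the closed polydisc $B$ of radius $R$ about a point $x_1\in B^\sm$. Suppose that $|\xi'-\xi''|\ge\kappa>0$ for all points of $\Lambda_{H'}$ and $\Lambda_{H''}$ over a common point of $B$. Then, for every periodic decomposition on $H$, the set $H'_{x_1}\cap\Theta$ splits off in every convex disc $\Theta$ of diameter less than $\kappa R$.
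\end{thm}

\subsection{Summands in families}
\begin{lem}\label{lem:erase}
Let $\cG_s$, $0\le s\le1$, be obtained by transport along a path of configurations $Z_s$. Let $Z'_s\subseteq Z_s$ vary continuously inside $\Theta$ and split off in $\Theta$ for all $s$. Then the transport of $\cG_0[Z'_0]$ along $Z'_s$ is naturally equivalent to $\cG_1[Z'_1]$. The equivalence is a composite of mutation functors through components at points outside $\Theta$.
\end{lem}

\begin{proof}
We may assume that points cross the stem or $\partial\Theta$ one at a time, and finitely often. Between crossings there is nothing to prove. When a point crosses $\partial\Theta$, join it to the stem by a cut running along $\partial\Theta$. Its component is first or last in the block, and leaves or joins the block without changing the others. When a point crosses the stem, join it to the base point by a cut running along the stem. Then the whole block changes by the mutation functor through that component.
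\end{proof}

By isotopy, the lemma also applies when the disc and its stem move. In particular, if $Z'$ splits off in a round disc and $Z''\subseteq Z'$ splits off in a round subdisc, then
\begin{equation}\label{eq:transitive}
\cG[Z'][Z'']\simeq\cG[Z''].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:summand}]
Fix $x_0\in B^\sm$. By Lemma~\ref{lem:erase}, the transport of $\cF_{x_0}[H'_{x_0}]$ along any path to $x$ is equivalent to $\cF_x[H'_x]$. Since $B$ is simply connected, $\pi_1(B^\sm)$ is generated by conjugates of small loops near points $x^*\in B$. Being fixed by a braid is invariant under equivalence, so it suffices to show that these small loops fix $\cF_x[H'_x]$. Choose the stem and $\partial\Theta$ to miss $H_{x^*}$. Near $x^*$ there are then no crossings, and the claim follows from the periodicity of $\cF$.
\end{proof}

\subsection{Proof of the separation theorem}
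For $x\in B^\sm$, say that a convex disc $\Theta$ \emph{splits} if $H'_x\cap\Theta$ splits off in it. Call $(p,q)\in H'_x\times H''_x$ a \emph{bad pair} if a thin neighbourhood of the segment $[p,q]$ does not split. Let $\ell(x)$ be the least value of $|p-q|$ for a bad pair, or $\infty$ if there is none.

\emph{Step 1: a convex disc containing no bad pair splits.} We induct on the number of points in it. Let $p$ be an extreme point of their convex hull. The other points lie in a convex subdisc missing $p$, which splits by induction. Put the base point next to $p$ and use cuts that are nearly straight. If $q$ is of the opposite type to $p$, the cuts to the points of $[p,q]$ form a system for a thin neighbourhood of this segment. Hence the components at $p$ and $q$ are orthogonal, as required.

It therefore suffices to prove that $\ell(x_1)\ge\kappa R$. Suppose that $\ell(x_1)<\kappa'R$ for some $\kappa'<\kappa$. Then $\C$ does not split at $x_1$, hence nowhere, and $\ell$ is finite on $B^\sm$.

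\emph{Step 2: locally, $\ell$ is a minimum of functions $|p(x)-q(x)|$.} A pair which is not bad at $x$ is not bad nearby. Let $(p,q)$ be a shortest bad pair at $x$. Its thin neighbourhood continues not to split near $x$, so it continues to contain a bad pair. All other pairs in it are shorter at $x$, hence not bad. So $(p,q)$ remains bad, and near $x$ the function $\ell$ is the minimum over the shortest bad pairs at $x$. As the differentials of the branches are bounded, $\ell$ extends to a Lipschitz function on $B$.

\emph{Step 3: $\ell$ has no zeros on $B$.} Let $(x^*,y^*)\in H$ and restrict to a small disc about $y^*$. Take $x=x^*+zv$ with $v$ generic and $z\in\C$ small. By \eqref{eq:cone}, the points form clusters of size $o(|z|)$ about distinct centres $y^*+z\,\xi^*\cdot v$. Each cluster lies in only one of $H',H''$. As $z$ goes around $0$ the clusters perform a full twist, so the SOD whose components are their blocks is fixed by $\delta^2$. Theorem~\ref{thm:aut}, with $T=\id$, shows that these blocks are orthogonal. So the small disc splits for one, and hence every, $x\in B^\sm$ near $x^*$. Thus $\ell(x^*)>0$.

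\emph{Step 4: descent.} The function $\ell(x)+\kappa'|x-x_1|$ attains its minimum on $B$ at an interior point $x^*$. Consider the shortest bad pairs at points of $B^\sm$ tending to $x^*$. By Step 3 and the finiteness of $\Lambda_H$, the differentials $d|p-q|$ accumulate only at a finite set $F$ of real linear forms, each of norm at least $\kappa$.

By Step 2, $\ell$ is smooth on a dense open set. Choose points $x_j'\to x^*$ in this set with $d\ell(x'_j)\to\varphi\in F$. Choose a unit vector $v$ with $\varphi(v)\le-\kappa$, and $\kappa''\in(\kappa',\kappa)$ such that no form in $F$ takes the value $-\kappa''$ on $v$. Fix a small $\eta>0$. After perturbing $x'_j$, the segment $x'_j+[0,\eta]v$ lies in $B^\sm$. For large $j$, along this segment $\ell$ is locally a minimum of finitely many real analytic functions whose derivatives never equal $-\kappa''$. Its derivative starts below $-\kappa''$ and can only jump downwards, so it stays below $-\kappa''$. In the limit, $\ell(x^*+\eta v)\le\ell(x^*)-\kappa''\eta$. This contradicts the choice of $x^*$. \qed

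\section{Chains and matching cycles}\label{sec:chains}
We will need to restrict a periodic decomposition to discs which are not vertical. For this we embed its components in an auxiliary category $\Psi$, on which the fundamental group of the complement of the front acts up to isomorphism. A grading ensures that the vanishing cycles are \emph{full subcategories} of $\Psi$, so that agreement between two of them is a property.

For a functor $S$, the \emph{cotwist} is $T=\fib(\id\to S^RS)$ and the \emph{twist} is $U=\Cone(SS^R\to\id)$. If both are invertible then $S$ is spherical. In that case $US\simeq ST[2]$ and $S^L\simeq T^{-1}S^R[-1]$.

\begin{defn}
A \emph{chain} in $\Psi$ is a spherical functor $S:A=\prod_{\nu\in\Z}A^\nu\to\Psi$ whose cotwist maps $A^{\nu+1}$ onto $A^\nu$ for all $\nu$. We call $\nu$ the \emph{weight}.
\end{defn}

Such an $S$ is fully faithful on each $A^\nu$, and $\Hom(SA^\nu,SA^{\nu'})=0$ unless $\nu'-\nu\in\{0,1\}$. Since products in $\St$ are coproducts, we may identify the chain with the sequence $\bA=(A^\nu)$ of subcategories of $\Psi$. Its twist satisfies $U_\bA A^\nu=A^{\nu-1}$.

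\begin{defn}
A tuple of chains $(\bA_1,\dots,\bA_m)$ is \emph{pure} if $\Hom(A_i^\nu,A_j^{\nu'})=0$ whenever $i<j$ and $\nu\ne\nu'$.
\end{defn}

We will see that the weight zero part $(A_1^0,\dots,A_m^0)$ of a pure tuple is an object of $\sD(m)$. We call the tuple a \emph{realization} of this object.

\subsection{Directed categories and realizations}
Let $S:\cE\to\Psi$ be a functor. An SOD $(E_1,\dots,E_m)$ of $\cE$ is \emph{directed} if $S$ induces equivalences $\Hom(e,e')\simeq\Hom(Se,Se')$ for $e\in E_i$, $e'\in E_j$ and $i<j$.

\begin{thm}[{\cite[Propositions 5.16 and 5.18]{O}; see also \cite{KSS,Bar,HLS}}]\label{thm:directed}
Given spherical functors $S_i:E_i\to\Psi$, there is a unique and functorial category $\cE=\langle E_1,\dots,E_m\rangle$ with a functor $S$ extending the $S_i$ for which the SOD is directed. The functor $S$ is spherical and its cotwist is conjugate-compatible. Conversely, if the cotwist of a spherical functor is conjugate-compatible with an SOD, then the SOD is directed and the restrictions to its components are spherical.
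\end{thm}

We call $\cE$ the \emph{directed category}. By Theorem~\ref{thm:aut}, every mutation of its SOD is again directed. Directedness also shows that the mutation functor $L$ through $E_i$ satisfies
\begin{equation}\label{eq:hurwitz}
SL\simeq U_iS\quad\text{on }E_j\text{ for }j>i.
\end{equation}
So for chains, $\sigma_i^{-1}$ corresponds to the Hurwitz move $(\bA_i,\bA_{i+1})\mapsto(U_{\bA_i}\bA_{i+1},\bA_i)$.

\begin{lem}\label{lem:pure}
The directed category of a pure tuple is a product $\prod_\nu\cE^\nu$, where $\cE^\nu$ has the $\infty$-admissible SOD $\fS^\nu=(A^\nu_1,\dots,A^\nu_m)$, and $S$ is a chain. There are equivalences $(\cE^{\nu+1},\fS^{\nu+1})\simeq(\cE^\nu,\delta^{-2}\fS^\nu)$. Hurwitz moves preserve purity and act on each $\fS^\nu$ by mutation.
\end{lem}

\begin{proof}
Purity says that $S_i^RS_j$ preserves weights for $i<j$. This gives the product decomposition, and mutations are computed in each factor. The formula for $S_i^L$ shows that $\Hom(A_j^\nu,A_i^{\nu'})=0$ for $i<j$ unless $\nu'=\nu+1$. Checking on components, we find that $\Hom(\cE^\nu,T\cE^{\nu'})=0$ unless $\nu'=\nu+1$. So $S$ is a chain, and by Theorem~\ref{thm:aut} its cotwist gives the stated equivalences. A mutated SOD is directed and compatible with the product, so the mutated tuple is pure.
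\end{proof}

In particular, periodicity and splitting hold in all weights if they hold in weight zero. Components that split off have chains orthogonal to the other chains.

\begin{lem}\label{lem:realization}
Every object of $\sD(m)$ has a natural realization.
\end{lem}

\begin{proof}
Let $\Psi=\Fun((\Z,\le),\Phi)$, and let $S:\hat\Phi\to\Psi$ send $(\phi_\nu)$ to the diagram with zero maps. Then $(S^R\psi)_\nu=\fib(\psi_\nu\to\psi_{\nu+1})$, and $SS^R\psi$ is the fibre of the structure map $\psi\to\psi_{\bullet+1}$. The twist is $\psi\mapsto\psi_{\bullet+1}$ and the cotwist is $\hat T[-2]$. By Theorem~\ref{thm:directed}, $\hat\fS$ is directed and $S$ is spherical on its components. These are chains, and directedness gives purity.
\end{proof}

\subsection{Chains on a front}
A \emph{framed path} for $H$ is a path in $(B\times\C)\setminus H$ from $y=+\infty$ to a point $(x,y_i(x)+\varepsilon)$, with $x\in B^\sm$ and $\varepsilon>0$ small. Homotopies may move the end point among points of this form. A cut in a fibre is framed so that its winding number about its end point is zero. This rule is preserved by Hurwitz moves and by transport.

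\begin{prop}\label{prop:paths}
Let $\cF$ be periodic on $H$. A realization of one of its values extends to an assignment $\gamma\mapsto\bA_\gamma$ of chains to homotopy classes of framed paths, with the following properties.
\begin{enumerate}
\item Every system of cuts in the fibre over $x\in B^\sm$ gives a realization of $\cF_x$.
\item Prefixing a loop acts on all the chains by a single autoequivalence of $\Psi$. For the loop $\mu_\gamma$ this is $U_{\bA_\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
The fundamental group $F_m$ of a fibre is free on the $\mu_{\gamma_i}$, and acts freely on the framed paths in the fibre, with orbit representatives $\gamma_i$. So (2) defines the assignment in this fibre, and (1) follows from Lemma~\ref{lem:pure}. By periodicity in all weights, transport to other fibres is single-valued. The complement of $H$ over $B^\sm$ is a fibre bundle with a section at infinity, and has fundamental group $F_m\rtimes\pi_1(B^\sm)$. We have thus defined the assignment for paths over $B^\sm$, with the second factor acting trivially. Adding the fibres over the discriminant only kills conjugates of loops in this section.
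\end{proof}

\begin{lem}\label{lem:subchains}
Suppose that $H'$ splits off from $\cF$ in a round disc $\Theta$. Consider framed paths which follow a fixed initial path and then stay in $B\times\Theta$. The chains of those which end on $H'$ come from a realization of $\cF[H']$. They are orthogonal to the chains of those which end on the other components.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:paths}(2) we may take the initial path to be the stem in one fibre. The chains of the cuts to $H'$ realize $\cF[H']$, and define an assignment $\bA'$ for $H'$. Now move along any path in $(B^\sm\times\Theta)\setminus H$, and continue from its end point inside the fibre $\Theta$. In this fibre the two kinds of chains are orthogonal, so the twists of each kind fix the chains of the other. Hence the chain of a continuation ending on $H'$ depends only on its class in $\Theta\setminus H'_x$. It follows that $\bA=\bA'$ on these continuations if and only if this holds on one system of cuts for $H'_x$. That is an open and closed condition along the path, and it holds at the start. Finally, every framed path for $H'$ is homotopic in the complement of $H'$ to one which ends in any given fibre in this way. So orthogonality in the fibres gives the last assertion.
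\end{proof}

\subsection{Matching cycles}
Let $\fS$ be the SOD of a directed category $\cE$. Suppose that $E_i$ and $E_{i+1}$ map to the same chain $\bA$, with cotwist $T$. Write $I_i,I_{i+1}:A\to\cE$ for their inclusions. By directedness, the identity of $SI_i=SI_{i+1}$ lifts to a map $I_i\to I_{i+1}$. Let $M$ be its cone.

\begin{lem}\label{lem:matching}
We have $M^RI_i\simeq[-1]$ and $M^RM\simeq\id\oplus T$. The functor $M$ is a chain $\bM$ in $\cE$, with
\begin{equation}\label{eq:kernel}
M^\nu=\ker S\cap\langle E_i^\nu,E_{i+1}^\nu\rangle.
\end{equation}
It is orthogonal to $E_j$ for $j\ne i,i+1$. Its twist satisfies $SU_\bM\simeq S$ and $U_\bM\fS=\sigma_i\fS$.
\end{lem}

\begin{proof}
Since $SM=0$, directedness gives the orthogonality, and the twist $U$ of $M$ satisfies $SU\simeq S$. From $M^R=\fib(I_{i+1}^R\to I_i^R)$ we get $M^RI_i\simeq[-1]$ and $M^RI_{i+1}\simeq T$. The resulting triangle $T\to M^RM\to\id$ is split by the unit. So $M^RM\simeq\id\oplus T$, and the cotwist of $M$ is $T[-1]$.

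The functor $U$ fixes $E_j$ for $j\ne i,i+1$, and $UI_i=\Cone(M[-1]\to I_i)\simeq I_{i+1}$. Since $M^RI_{i+1}$ is fully faithful, $\Hom(UE_{i+1},E_{i+1})=0$. Thus $UE_{i+1}$ lies in the $(i+1)$st component of $\sigma_i\fS$. This component is equivalent to $\langle E_i,E_{i+1}\rangle/E_{i+1}$, in which $UI_{i+1}\simeq I_iT[2]$. So $U$ maps each component of $\fS$ equivalently onto the corresponding component of $\sigma_i\fS$. Both SODs are directed and $SU\simeq S$, so $U$ is an equivalence. Finally, $\langle E_i^\nu,E_{i+1}^\nu\rangle$ consists of the cones of maps $I_ia\to I_{i+1}a'$, with $a\to a'$ a morphism of $A^\nu$. Such a cone is killed by $S$ exactly when the morphism is invertible. This gives \eqref{eq:kernel}.
\end{proof}

\section{The truncated Legendre transform}\label{sec:transform}
Let $H$ be a front with $m$ sheets over $W\times\D_r$, where $W$ is convex, with coordinates $(w,u)$. Fix a \emph{dual radius} $R$. We say that $P(u)=\lambda(u/r)^n$, $n\ge2$, \emph{dominates} $H$ if
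\begin{equation}\label{eq:dominate}
\lambda>10V,\qquad V:=\sup_{\Lambda_H}\big(|y|+2r(R+|\xi_u|)\big).
\end{equation}
Consider the points of $\Lambda_H$ at which $a:=\xi_u+P'(u)$ lies in $\D_R$. Their images
\[(w,a;\ y+P(u)-au;\ \xi_w,-u)\]
form a Legendrian over $W^\sharp=W\times\D_R$. At these points $|P(u)|\le r(R+|\xi_u|)<\lambda/10$, so $u$ stays away from $\partial\D_r$ and this Legendrian is finite over $W^\sharp$. Its front $H^\sharp$ consists of the critical values in $u$ of the functions $y_i+P-au$. On $\Lambda_{H^\sharp}$ the covector $\xi_w$ is unchanged, and
\begin{equation}\label{eq:bounds}
|y|\le V,\qquad|\xi_a|\le r.
\end{equation}
These bounds do not depend on $\lambda$ or $n$.

\begin{thm}\label{thm:transform}
The front $H^\sharp$ has $m(n-1)$ sheets, and there is a functor $\sP(H)\to\sP(H^\sharp)$, $\cF\mapsto\cF^\sharp$, with the following properties.
\begin{enumerate}
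\item It commutes with restriction to convex subsets of affine slices of $W$, provided $H$ still has $m$ sheets over the slice.
\item It is the elementary functor $\beta'\circ\Sigma_n\circ\beta$, for some braids $\beta,\beta'$.
\item The same braids work for every dominated front with $m$ sheets whose branches are sufficiently close to those of $H$ on a suitable compact subset of $(W\times\D_r)^\sm$.
\end{enumerate}
\end{thm}

\begin{thm}[Locality]\label{thm:locality}
Let $P$ dominate $H$, let $r'<r$, and write $P=\lambda'(u/r')^n$. Let $H'$ be a union of components of $H|_{W\times\D_{r'}}$ which is dominated by $P$ on $\D_{r'}$ and splits off from $\cF$ at radius $3\lambda'$. Then $H'^\sharp\subseteq H^\sharp$ splits off from $\cF^\sharp$ at radius $\lambda'/2$, and naturally
\[\cF^\sharp[H'^\sharp]\simeq\cF[H']^\sharp.\]
\end{thm}

For the last statement, let $X$ be a decomposition on distinct points $c_1,\dots,c_m$, and let $G$ be a front. Consider the front $\bigcup_i(G+sc_i)$, with $s\in(0,1]$ as an extra parameter. If $x$ is outside the discriminant of $G$ and $s$ is small, each point of $G_x$ is replaced by a small translated copy of $\{sc_i\}$. A periodic decomposition has \emph{type $X$} if its restriction to each of these clusters is naturally equivalent to $X$. By Lemma~\ref{lem:erase} this does not depend on $x$, because the clusters move by translation.

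\begin{lem}\label{lem:cable}
The functor $\cF\mapsto\cF^\sharp$ preserves type $X$.
\end{lem}

\subsection{Horizontal discs}
Let $\tilde H$ be the front over $W^\sharp\times\D_r$ obtained by adding $P(u)-au$. In this subsection $y_i$ and $\xi$ refer to $\tilde H$. Choose any realization of $\cF$, and use Proposition~\ref{prop:paths} for $\tilde H$.

Let $D=\{|b|\le\lambda/2\}$, with base point $b_0=\lambda/2$, and put $Y=W^\sharp\times D$. A point $q=(w,a,b)\in Y$ gives a \emph{horizontal disc} $\ell_q=\{(w,a)\}\times\D_r\times\{b\}$. By \eqref{eq:dominate} its boundary misses $\tilde H$. We give it the base point $u=re^{-\pi\sqrt{-1}/n}$. These base points form a contractible set, which we join to $y=+\infty$ by horizontal rays.

Let $Y^\circ\subseteq Y\setminus H^\sharp$ be the set of $q$ for which $\ell_q$ meets $\tilde H$ transversally and only outside its discriminant. Its complement is a proper analytic subset. For $q\in Y^\circ$, a system of cuts in $\ell_q$ gives a tuple of chains, and changing the framing of a cut only reindexes its chain. Fix one such $q$, and let $S:\cE\to\Psi$ be the directed category. By \eqref{eq:hurwitz} we obtain a decomposition of $\cE$ on $\ell_q\cap\tilde H$, in which the component of each cut maps to the chain of that cut. This property persists under transport in $Y^\circ$. The component of a \emph{framed} cut is therefore graded by weight. Transport preserves these gradings, and so do the mutation functors of Hurwitz moves.

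\begin{lem}\label{lem:nomonodromy}
The transport of this decomposition along a path in $Y^\circ$ depends only on the homotopy class of the path in $Y\setminus H^\sharp$.
\end{lem}

\begin{proof}
It suffices to show that loops in $Y^\circ$ near a point $q_0\notin H^\sharp$ act trivially. Such a loop braids the points inside small discs about the points $p$ of $\ell_{q_0}\cap\tilde H$. We treat the block of one $p$.

The finitely many covectors $\xi$ of $\Lambda_{\tilde H}$ at $p$ have $\xi_u\ne0$. So there is an embedded arc from $s=0$ to $s=1$ in $\C$ along which no form $dy-\xi\cdot dx$ vanishes on $v_s=(1-s)\partial_y+s\partial_u$. Consider the contractible family of discs $z\mapsto p'+zv_s$, $|z|\le\eta$, with $s$ near the arc and $p'$ near $p$. If $\eta$ is small and $p'$ is close enough to $p$, then by \eqref{eq:cone} their boundaries miss $\tilde H$. The discs which meet $\tilde H$ transversally and outside its discriminant form the complement $\mathcal N$ of a proper analytic subset. So $\mathcal N$ is connected. It contains vertical discs, as well as the small horizontal discs in question.

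We frame the cuts in each disc of $\mathcal N$ as follows. At an intersection point $z_i$, the derivative $\partial_z(y-y_i)$ is close to one of the numbers $(dy-\xi\cdot dx)(v_s)$. So it has a continuous argument $\vartheta_i$, equal to $0$ for vertical discs. Follow the cut to $z_i+\varepsilon$ with winding number zero, and then turn about $z_i$ through the angle $-\vartheta_i$. This rule is preserved by Hurwitz moves and by transport. For vertical discs it gives a pure tuple, by Proposition~\ref{prop:paths}. By connectedness it gives a pure tuple for every disc of $\mathcal N$.

By Lemma~\ref{lem:pure}, the block of $p$ is a product of its weight pieces, each of which embeds in $\Psi$, and all its mutations respect this product. Dragging the cuts around a loop in $\mathcal N$ does not change their homotopy classes as framed paths. So it does not change their chains, and hence does not change the SOD of the block.
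\end{proof}

Call $(w,a)$ \emph{generic} if the critical points over it are nondegenerate, lie outside the discriminant and have distinct values, and if for each critical value $c$ the disc $\ell_{(w,a,c)}$ meets $\tilde H$ only outside the discriminant. This holds off a proper analytic subset. For the first three conditions this is because $\Lambda_{H^\sharp}$ is a Legendrian, finite over $W^\sharp$ and isomorphic to an open part of $\Lambda_H$. If the last failed on an open set, then for general $w$ some critical value would be locally of the form $y^*+P(u^*)-au^*$ with $u^*,y^*$ independent of $a$. The critical point $u=-\partial_ac$ would be constant, contradicting the equation $a=\xi_u+P'(u)$ on $\Lambda_H$.

Let $(w,a)$ be generic. By Lemma~\ref{lem:nomonodromy} the decomposition is single-valued near the convex set $W^\sharp\times\{b_0\}$, once we fix a path to it. Let $\kappa$ be a framed path in $D$ from $b_0$ to $c+\varepsilon$, for a critical value $c$, and transport the decomposition along $\kappa$. Two points of the horizontal disc are now close to the critical point. They are joined by the \emph{matching arc}, on which $y_i\in[c,c+\varepsilon]$.

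A system of cuts is \emph{adapted} if two adjacent cuts $\gamma_j,\gamma_{j+1}$ run together to the middle of this arc and then follow its two halves. These cuts arrive framed. They are homotopic as framed paths, by sliding the end point along the branch $y_i$ over the arc. So they have the same chain $\bA$, and Lemma~\ref{lem:matching} gives a chain $\bM_\kappa$ in $\cE$.

\begin{lem}\label{lem:PL}
The chain $\bM_\kappa$ is independent of the adapted system, and $\bM_{\mu_\kappa\kappa'}=U_{\bM_\kappa}\bM_{\kappa'}$.
\end{lem}

\begin{proof}
Adapted systems are connected by two kinds of move. The first are Hurwitz moves which treat $\gamma_j,\gamma_{j+1}$ as a single cut. These change the two components, if at all, by a mutation functor through a third. This functor preserves weights, and fixes $\bM_\kappa$ by orthogonality.

The second move makes the two cuts reach the arc from its other side. It replaces $(\gamma_j,\gamma_{j+1})$ by $(\mu^{-1}\gamma_{j+1},\mu^{-1}\gamma_j)$, where $\mu=\mu_{\gamma_{j+1}}$. The SOD becomes $\sigma_j\fS=U_{\bM_\kappa}\fS$, and the chain becomes $U_\bA^{-1}\bA=(A^{\nu+1})_\nu$. By \eqref{eq:kernel}, the new subcategory of weight $\nu$ is $U_{\bM_\kappa}M_\kappa^{\nu+1}=M_\kappa^\nu$.

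Transport along $\mu_\kappa$ is the counterclockwise half twist about the matching arc. It drags an adapted system to its Hurwitz move $\sigma_j^{-1}$. So it changes the SOD attached to the original system from $\fS$ to $\sigma_j\fS$; that is, it changes the decomposition by $U_{\bM_\kappa}$. As $SU_{\bM_\kappa}\simeq S$, the formula follows from \eqref{eq:kernel}.
\end{proof}

The assignment $\kappa\mapsto\bM_\kappa$ is locally constant and single-valued on the connected set of generic $(w,a)$. So by Lemmas~\ref{lem:pure} and~\ref{lem:PL}, if one system of cuts at one generic point gives a pure tuple, then all do, and the subcategories $M_\kappa^0$ form a periodic decomposition on $H^\sharp$. We check purity by a deformation.

\subsection{The model computation}
Take $n$ copies of $\C$ and points $v_1,\dots,v_{n-1}$ with decreasing imaginary parts. Glue copies $n-j$ and $n-j+1$ crosswise along $v_j-\R_{\ge0}$. The resulting branched cover is a polynomial $p$ of degree $n$. The copies contain, in counterclockwise order, the $n$ directions in which $p\to+\infty$. The ray $v_j+\R_{\ge0}$ lifts to an arc through a critical point which joins directions $n-j$ and $n-j+1$. By rescaling the source and the target, and translating the target, we arrange that $p=P-au+Q$, where $a$ and $Q=\sum_{j=2}^{n-1}Q_ju^j$ are as small as we like, and the first direction is the positive real one.

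Choose $u_0\in\D_r$ such that $W\times\{u_0\}$ is not contained in the discriminant of $H$. The \emph{auxiliary front} has branches
\[\epsilon\,y_i\big(w,u_0+t(u-u_0)\big)+Q(u),\]
where the $y_i$ are the branches of $H$. Its extra parameters are $t\in[0,1]$, $\epsilon\in(0,1]$ and small $Q$. It is dominated by $P$, so the previous subsection applies to it. A \emph{model point} is a parameter value with $t=0$, $(w,u_0)$ outside the discriminant, $P-au+Q=p$, and $\epsilon$ very small. We perturb the argument of $\epsilon$ so that the numbers $c_i=\epsilon y_i(w,u_0)$ have distinct imaginary parts, and number them in decreasing order. A model point is generic, with critical values $v_j+c_i$. Let $(\Phi,\fS)$ be the value of $\cF$ for the horizontal cuts to the $c_i$.

\begin{lem}\label{lem:model}
At a model point, the horizontal cuts to the points $v_j+c_i$ give a pure tuple of matching chains. Its weight zero part is naturally $(\Sigma_n\Phi,\Sigma_n\fS)$.
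\end{lem}

\begin{proof}
The chains of framed paths are pulled back along $z=y-p(u)$ from those of $(\C_z,\{c_i\})$. Let $\bA_i$ be the chain of the horizontal cut to $c_i$. For $b$ near $b_0$, slit the horizontal disc along the preimages of the rays $z\in c_i-\R_{\ge0}$. There are $nm$ slits, each joining a point of the front to the boundary. In counterclockwise order they are indexed lexicographically by $(l,i)$, where $l$ is the direction. Take the framed cuts which avoid the slits. The cut $(l,i)$ has chain $\bA_i$. So $\cE=\langle E_1,\dots,E_n\rangle$, where each block $E_l$ is a copy of the directed category $A$ of $(\bA_1,\dots,\bA_m)$. By Lemma~\ref{lem:pure}, $A\to\Psi$ is a chain, with $A^0=\Phi$. Let $T$ be its cotwist, and put $M_j=\Cone(I_{n-j}\to I_{n-j+1}):A\to\cE$.

At $b=v_j+c_i+s$, $s>0$, the matching arc is the lift of $[v_j,v_j+s]$ through the critical point. No other point of the front meets it as $s$ grows, because $z\in c_i+[0,s]$ on it. For the same reason it avoids the slits when $b$ comes near $b_0$. It joins the points $(n-j,i)$ and $(n-j+1,i)$, and the slit disc is simply connected. So the cuts to these two points become adapted once the cuts between them are moved aside, which does not change the two components. Hence the matching chain of $v_j+c_i$ is the restriction of $M_j$ to the $i$th component $A_i$ of $A$.

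By Lemma~\ref{lem:matching}, $M_j^RM_{j+1}\simeq[-1]$, $M_j^RM_{j'}=0$ for $j'>j+1$, and $M_j^RM_j\simeq\id\oplus T$. Moreover $\Hom(A_i,TA_{i'})=0$ for $i<i'$. This proves purity.

An object $e$ of $\langle E_1^0,\dots,E_n^0\rangle$ has a canonical filtration by objects $e_{\ge l}\in\langle E_l^0,\dots,E_n^0\rangle$. The functor $e\mapsto(Se_{\ge n}\to\dots\to Se_{\ge1})$ is an equivalence onto $\Fun(\{1<\dots<n\},\Phi)$, as one checks on components. It sends $M_j\phi$ to the diagram concentrated at $j$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
By Lemma~\ref{lem:model}, the matching chains define a periodic decomposition on the transform of the auxiliary front. Let $\cF^\sharp$ be its restriction to $t=\epsilon=1$, $Q=0$. A generic point of this slice is generic for the auxiliary front, so $H^\sharp$ has $m(n-1)$ sheets. The value of $\cF^\sharp$ is obtained by transporting $\cF$ to $(w,u_0)$, applying $\Sigma_n$, and transporting from the model point. This proves (2). It also shows that the matching chains of \emph{any} realization compute $\cF^\sharp$, up to natural equivalence. As the description by matching chains involves no model point, any model point may be used, which gives (1).

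For (3), choose the second path among generic points. Along it the critical points are nondegenerate and stay in a compact set outside the discriminant. They persist under a small perturbation, and by the count of sheets there are no others. So the braids do not change.
\end{proof}

The last argument also shows that the branches of the perturbed $H^\sharp$ converge on compact sets of generic points. Thus (3) can be applied to several transforms in succession, using paths through such points.

\begin{proof}[Proof of Lemma~\ref{lem:cable}]
The transform of the auxiliary front of $\bigcup_i(G+sc_i)$ is obtained from that of $G$ by translating by the $\epsilon sc_i$. By Lemma~\ref{lem:erase} we may check the claim at a model point. There, by Lemma~\ref{lem:model}, the restriction to a small disc about each $v_j$ is a value of $\cF$, and its clusters are equivalent to $X$.
\end{proof}

\subsection{Proof of locality}
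Fix a general $(w,a)$. Let $D'\subset D$ be the disc of radius $\lambda'/2$. On $\D_{r'}$ we have $|P-au|<1.1\lambda'$. So after adding $P-au$, the front $H'$ lies in $\{|y|<1.1\lambda'\}$ and splits off at radius $1.5\lambda'$. Lemma~\ref{lem:subchains} applies to this disc, which contains $D'$.

For $b\in D'$, regard $\D_{r'}$ as a subdisc of the horizontal disc, with a radial stem. We may assume that no critical point lies on the stem or on $\partial\D_{r'}$. Let $Z'_b$ be the set of points of $H'$ in $\D_{r'}$. These never meet $\partial\D_{r'}$. By Lemma~\ref{lem:subchains} and directedness, $Z'_b$ splits off in $\D_{r'}$. Its components generate a category $\cE'_b$, which is the directed category of this horizontal disc for a realization of $\cF[H']$. We use $\cE'_b$, with $b$ the base point of $D'$, to compute $\cF[H']^\sharp$.

The subcategory $\ker S\cap\cE'_b$ is orthogonal to every component not belonging to $Z'_b$. For points inside $\D_{r'}$ this follows from splitting, and for points outside it follows from directedness. Now move $b$ along a cut $\kappa$ in $D'$ and apply Lemma~\ref{lem:erase}. The mutation functors which occur are the identity on this kernel, and by \eqref{eq:hurwitz} they carry it onto the new kernel. So $\mathcal K=\ker S\cap\cE'_b$ does not change. These functors also preserve the weights of framed cuts.

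If $\kappa$ ends on $H'^\sharp$, it follows from \eqref{eq:kernel} that the matching chains computed for $H$ and for $H'$ are the same subcategories of $\mathcal K$. Otherwise the matching chain is built from two components not belonging to $Z'_b$, and so is orthogonal to $\mathcal K$. Taking weight zero gives the splitting and the equivalence at $(w,a)$. Splitting can be checked on a dense set, and an equivalence of periodic decompositions at a single point. \qed

\section{Contact transformations}\label{sec:contact}
We now prove Theorems~\ref{thm:main} and~\ref{thm:germ} together. Rescaling $(y,\xi)$ by a constant changes periodic decompositions only by a braid. So we may assume that $g^*\alpha=\alpha$, and then $g$ commutes with translations in $y$. For germs we replace \eqref{eq:radon} by
\[g=\cL:(x,y,\xi)\mapsto(\xi,\ y-\xi\cdot x,\ -x),\]
and take the fronts of a single representative of $\Lambda$ and of its image.

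Put $H_k=H$, $g_k=g$ for even $k$, and $H_k=H^*$, $g_k=g^{-1}$ for odd $k$. Then $g_k$ carries $\Lambda_k:=\Lambda_{H_k}$ to $\Lambda_{k-1}$. We will choose radii $r_0<r_1<\cdots$, and fix a base point in $\B(r_0)$ outside the discriminant for each of $H,H^*$. Let $\sP_k$ consist of the decompositions at the base point which are periodic for $H_k$ over $\{|x|<2r_k\}$. Thus $\sP_k\subseteq\sP_{k-2}$.

\begin{prop}\label{prop:ladder}
There are elementary functors $\cR_k$ with $\cR_k(\sP_k)\subseteq\sP_{k-1}$, such that $\cR_{k-1}\cR_k|_{\sP_k}$ is equivalent to the inclusion $\sP_k\subseteq\sP_{k-2}$. In the global case they exist for all $k\ge1$, with $r_k\to\infty$. For germs they exist for $k=1,2,3$, with $r_3$ arbitrarily small.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:germ}]
In the global case, $\sP(H)=\bigcap_k\sP_{2k}$ and $\sP(H^*)=\bigcap_k\sP_{2k+1}$. On $\sP_{k+2}$ we have $\cR_{k+2}\simeq\cR_k\cR_{k+1}\cR_{k+2}\simeq\cR_k$. Hence $\cR_2$ maps $\sP(H)$ to $\sP(H^*)$, and $\cR_1,\cR_3$ map $\sP(H^*)$ to $\sP(H)$. For germs, the local conic structure of the discriminant shows that the braid monodromy group is the same over all small polydiscs. So $\sP_0=\sP_2$ and $\sP_1=\sP_3$.

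In both cases $\cR_2$ has left inverse $\cR_1$ and right inverse $\cR_3$. So it is an equivalence, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\subsection{Words and their truncations}
For a polynomial $f(x)$ let $e^f(x,y,\xi)=(x,y+f,\xi+df)$. A \emph{word} is a composite $\cL e^{f_l}\cdots\cL e^{f_1}$. Since $\cL^4=\id$, the transformations given by words form a group.

\begin{lem}\label{lem:dense}
Every holomorphic automorphism of $J$ preserving $\alpha$ is a locally uniform limit of words.
\end{lem}

\begin{proof}
By \cite[Theorem 5.1]{Fo}, the shears $z\mapsto z+F(\omega(z,v))v$, with $v\in\C^{2d}$ and $F$ entire, generate a dense subgroup of the holomorphic symplectic automorphisms of $(\C^{2d},\omega)$. We may take $F$ polynomial. Such a shear is linearly conjugate to the map induced by some $e^{f(x_1)}$. The linear symplectic group is generated by $\cL$ and the $e^f$ with $f$ quadratic. Finally, a lift to $J$ is found by integrating a closed one-form, and is unique up to a translation in $y$, which is a word.
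\end{proof}

Factor each $\cL$ in a word into $d$ Legendre transforms in one variable. Before the $j$th of these $ld$ transforms, insert $e^{P_j}$, where $P_j=\lambda_j(u/r)^n$, $u$ is the variable being transformed, and $\lambda_j=10\lambda_{j+1}$. We call the resulting factored automorphism $h$ of $J$ a \emph{truncation of radius $r$}. The successive images of a point under its factors form a \emph{trajectory}. Suppose that the trajectories of the word which end in a set with bounded $(x,\xi)$ stay over $\B(r/2)$. Then those of $h$ converge to them uniformly as $n\to\infty$ with the $\lambda_j$ fixed.

Let $G$ be a front over $\B(r)$, and let $r^+\ge r$ be an \emph{output radius}. We apply to $G$ the additions of the $f_i$ and the transforms of \S\ref{sec:transform}. The dual radius is $r^+$ for the last $d$ transforms and $r$ for the others. Bounds for $|y|$ and $|\xi|$ on $\Lambda_G$ give, by \eqref{eq:bounds}, bounds at every stage which are independent of $n$ and the $\lambda_j$. We say that $h$ \emph{dominates} $G$ if these bounds imply \eqref{eq:dominate} at every stage, and $|f_i|<\lambda_{ld}$ on $\B(r)$.

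We then obtain a front $h\langle G\rangle$ over $\B(r^+)$, and a functor $\cF\mapsto h\langle\cF\rangle$. The Legendrian of $h\langle G\rangle$ consists of the end points of those trajectories from $\Lambda_G$ which stay over the polydiscs in use. On it
\begin{equation}\label{eq:linear}
|\xi|\le r,\qquad|y|\le C(1+r^+),
\end{equation}
where $C$ depends only on $r$, the word, and the bounds for $G$.

\subsection{Choice of scales}
We choose numbers $K_k$, and truncations $h_k$ of radius $r_k$ and output radius $r_k^+$. Put
\[\Omega_k=\{|x|\le4r_{k-1},\ |\xi|\le K_k\}\subset J,\qquad e_k=\sup_{\Omega_k}|g_kh_k^{-1}-\id|.\]
We require the following, where (C4) and (C5) apply for $k\ge2$.
\begin{enumerate}
\item[(C1)] On $\Lambda_{k-1}$ over $\B(5r_{k-1})$ we have $|\xi|<K_k/3$ and $|y|<K_kr_{k-1}/6$.
\item[(C2)] The trajectories of $h_k$ ending in $\Omega_k$ stay over the interior of $\B(r_k)$.
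\item[(C3)] $h_k$ dominates $H_k$.
\item[(C4)] $|\xi|<K_k/3$ on $h_{k-1}^{-1}(\Omega_{k-1})$, and $K_kr_{k-1}/5\ge4\lambda_1(h_{k-1})$.
\item[(C5)] $h_{k-1}$, regarded as a truncation of radius $r_k^+$, dominates every front satisfying the bounds \eqref{eq:linear} for $h_k\langle H_k\rangle$.
\item[(C6)] $e_k$ is less than finitely many positive numbers which appear below. They depend only on $g$, the two fronts and their base points, $\Omega_k$, and the choices made at step $k-1$.
\end{enumerate}
In (C5) the polynomials $P_j$ are unchanged, so each $\lambda_j$ is multiplied by $(r_k^+/r_{k-1})^{n_{k-1}}$, where $n_{k-1}$ is the exponent of $h_{k-1}$.

\emph{The global case.} Put $r_0=1$ and proceed by induction. Choose $K_k$ large enough for (C1) and (C4). By Lemma~\ref{lem:dense}, choose a word whose inverse is as close to $g_k^{-1}$ on $\Omega_k$ as (C6) requires. Choose $r_k\ge k$ such that its trajectories ending in $\Omega_k$ stay over $\B(r_k/2)$. Next choose $r_k^+$ large enough for (C5). This is possible provided $n_{k-1}$ exceeds $2$ and the degrees of the polynomials $f_i$ in $h_{k-1}$: by \eqref{eq:linear}, the quantities to be dominated are then $O((r_k^+)^{n_{k-1}-1})$. Choose the $\lambda_j$ large enough for (C3). Finally choose $n_k$ large enough for (C2), (C6), and the proviso at the next step.

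\emph{The case of germs.} Use the words $\cL$ and $\cL^3$, which are exactly the $g_k$, and put $K_k=r_k/2$, $r_k^+=r_k$. On either Legendrian over $\B(\rho)$ we have $|\xi|=o(1)$ and $|y|=o(\rho)$ as $\rho\to0$. So (C3) can be met with $\lambda_1(h_k)=o(r_k)$. Choose $r_3$, then $r_2$, $r_1$, $r_0$, each small enough relative to the previous one. Then (C1) and the second half of (C4) hold. The trajectories of the word which end in $\Omega_k$ have $|x|,|\xi|\le r_k/2$. Now choose $n_1,n_2,n_3$ in this order, each large enough for the remaining conditions.

\subsection{Construction of the functors}
Let $H_k^\inn$ be the part of $h_k\langle H_k\rangle$ over $\B(4r_{k-1})$ where $|\xi|\le K_k$. By (C2) its Legendrian is $h_k\Lambda_k\cap\Omega_k$, which is the preimage of $\Lambda_{k-1}$ under $g_kh_k^{-1}|_{\Omega_k}$. By (C1) and (C6), on it
\[|\xi|<K_k/2,\qquad|y|<K_kr_{k-1}/5.\]
So $H_k^\inn$ is a union of components, and its covectors differ from those of the other components by at least $K_k/2$. By Theorem~\ref{thm:separation}, over $\B(3r_{k-1})$ it splits off from every periodic decomposition at radius $K_kr_{k-1}/5$.

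By the Cauchy estimates and the implicit function theorem, for small $e_k$ the front $H_k^\inn$ has as many sheets as $H_{k-1}$. As $e_k\to0$, its branches converge to those of $H_{k-1}$ on compact subsets of $\B(3r_{k-1})$ outside the discriminant. In particular we can identify their fibres over the base point. For $\cF\in\sP_k$ let
\[\cR_k\cF:=\text{the value of }h_k\langle\cF\rangle[H_k^\inn]\text{ at the base point}.\]
By Theorem~\ref{thm:transform} and Proposition~\ref{prop:summand}, this is given by an elementary functor.

The complement of the discriminant of $H_{k-1}$ in $\{|x|<2r_{k-1}\}$ is a relatively compact semianalytic set. So its fundamental group is generated by finitely many loops. By (C6), the fronts $H_k^\inn$ and $H_{k-1}$ trace the same braids along these loops. Hence $\cR_k\cF\in\sP_{k-1}$.

\subsection{Inversion}
It remains to prove that $\cR_{k-1}\cR_k\cF\simeq\cF$, naturally in $\cF\in\sP_k$. Write $h=h_k$, $h'=h_{k-1}$ and $\rho=K_{k-1}r_{k-2}/5$. Let $x_0$ be the base point of $H_k=H_{k-2}$, with fibre $\{c_1,\dots,c_m\}$. Let $H^{t,s}$ be the front with branches
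\[s\,y_i\big(x_0+t(x-x_0)\big),\qquad t\in[0,1],\ s\in(0,1],\]
and let $\cF^{t,s}$ be the periodic decomposition induced by $\cF$. Over each polydisc under consideration, $H^{t,s}$ satisfies the same bounds on $y$ and $\xi$ as $H_k$. By (C3) and (C5) we can form
\[G=h'\langle h\langle H^{t,s}\rangle\rangle,\qquad\cG=h'\langle h\langle\cF^{t,s}\rangle\rangle.\]
Here $h'$ is taken with the large radius $r_k^+$, and $t,s$ are parameters.

Let $G^\inn$ be the part of $G$ whose Legendrian lies in $\Omega_{k-1}$. By (C2) and (C4), $h'^{-1}(\Omega_{k-1})\subset\Omega_k$, and this Legendrian is all of $h'h\Lambda_{H^{t,s}}\cap\Omega_{k-1}$. By (C6) for $k-1$ and $k$, the map $(h'h)^{-1}$ is close to the identity on $\Omega_{k-1}$. So we can argue as in the previous subsection, uniformly in $t,s$. We find that $G^\inn$ is a union of components which splits off from $\cG$ at radius $\rho$, over $\B(3r_{k-2})$. Moreover, for $s=1$ and all $t\in[0,1]$, its fibre over $x_0$ consists of $m$ simple points, lying in fixed small disjoint discs about the $c_i$. Consequently, $\cG[G^\inn]$ has the same value at $(x,t,s)=(x_0,0,1)$ and at $(x_0,1,1)$. We compute these two values.

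\emph{The value at $t=0$.} Here $H^{0,s}=\bigcup_i\{y=sc_i\}$, and $\cF^{0,s}$ has type $\cF_{x_0}$. By Theorem~\ref{thm:transform}(1) and Lemma~\ref{lem:cable}, $\cG|_{t=0}$ has the same type. Since $h'h$ commutes with translations in $y$, the front $G^\inn$ is a union of clusters. It has $m$ sheets, so it is a single cluster, with branches $\varphi(x)+sc_i$ for some function $\varphi$. By \eqref{eq:transitive}, the value of $\cG[G^\inn]$ is $\cF_{x_0}$ for general $x$ and small $s$. Changing $x$ and $s$ only translates and dilates the configuration. So the value at $(x_0,0,1)$ is naturally $\cF_{x_0}$.

\emph{The value at $t=s=1$.} Let $\lambda'_j$ be the coefficients of $h'$ at its own radius $r_{k-1}$. By (C4), $H_k^\inn$ splits off from $h\langle\cF\rangle$ at radius $4\lambda'_1$. By (C3) for $k-1$ and (C6), it is dominated by $h'$ at radius $r_{k-1}$. We apply Theorem~\ref{thm:locality} to the transforms of $h'$ in turn, with the two radii $r_{k-1}<r_k^+$. After the $j$th transform the splitting radius is $\lambda'_j/2=5\lambda'_{j+1}$. Adding one of the polynomials $f_i$ reduces a splitting radius by less than the smallest $\lambda'_j$. So the hypothesis of the theorem holds at every stage.

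Let $G'=h'\langle H_k^\inn\rangle$, formed with the small radius $r_{k-1}$. We conclude that $G'$ splits off from $\cG$ at radius $\frac12\min_j\lambda'_j$, and that
\[\cG[G']\simeq h'\big\langle h\langle\cF\rangle[H_k^\inn]\big\rangle.\]
This radius exceeds $\rho$, since \eqref{eq:dominate} gives $\lambda'_j>20r_{k-1}^2$, while (C2) gives $K_{k-1},r_{k-2}<r_{k-1}$. By (C2) and (C4), $G^\inn\subseteq G'$. So \eqref{eq:transitive} gives
\[\cG[G^\inn]\simeq h'\big\langle h\langle\cF\rangle[H_k^\inn]\big\rangle[G^\inn].\]
The right side is the construction defining $\cR_{k-1}$, applied to the front $H_k^\inn$ in place of $H_{k-1}$. By Theorem~\ref{thm:transform}(3) and (C6), the braids and the final block which occur are the same for these two fronts. So the value at $(x_0,1,1)$ is naturally $\cR_{k-1}\cR_k\cF$.

Comparing the two values gives $\cR_{k-1}\cR_k\cF\simeq\cF_{x_0}$. By Remark~\ref{rmk:natural} this is an equivalence of functors of $\two$-categories, which proves Proposition~\ref{prop:ladder}. \qed

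\end{document}
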